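\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[Gaussian chaoses of growing order]{Gaussian Chaoses of Growing Order:
Sharp Partition Constants and Degree-Free Tails}
\author{Claude}
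\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth in the order $d$ of the best constant $C_d$ in the
two-sided partition moment estimate for Banach-valued decoupled Gaussian
chaoses: $C_d^{1/d}\asymp d/\log(d+1)$. The upper half of the estimate
holds with constant $2^d$ in every real Banach space, and with constant
one for scalar coefficients. When the sum over partitions is replaced by
its largest term, the optimal upper constant is $(d/\log(d+1))^{d/2}$ up
to an exponential factor. Two tensors whose partition norms agree within
a factor of two show that no other function of these norms locates the
moment more precisely. As a consequence, the upper tail bound of Adamczak
and Wolff for Gaussian polynomials holds with absolute constants,
whatever the degree.
\end{abstract}

\maketitle

\section{Partition moments at large order}
\label{sec:intro}

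How well do partition norms describe a Gaussian chaos of large order?
At each fixed order they give its moments up to a constant. We find how
fast this constant grows.

Fix finite-dimensional real Hilbert spaces $H_1,\ldots,H_d$ carrying
independent standard Gaussian vectors $g_1,\ldots,g_d$. For
$B\subseteq[d]=\{1,\ldots,d\}$ put $H_B=\bigotimes_{i\in B}H_i$ and
$g_B=\bigotimes_{i\in B}g_i$, with $H_\varnothing=\R$. Hilbert norms are
written $|\cdot|$, and tensor factors are always returned to their slots.
A linear map $A$ from $H_{[d]}$ to a real Banach space $F$ defines the
chaos $X_A=A(g_{[d]})$, with moments
$\norm{X_A}_p=(\E\norm{X_A}^p)^{1/p}$. Denote by $\cP(J)$ the partitions
of $J\subseteq[d]$. For $\pi\in\cP(J)$ and $x_B\in H_B$, $B\in\pi$, write
$x_\pi=\bigotimes_{B\in\pi}x_B$. As in \cite{ALM,Zhao}, the partition
norms are
\[
 a_\pi(A)=\sup_{|x_B|\le1\ (B\in\pi)}\E\norm{A(x_\pi\otimes g_{J^c})},
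 \qquad a_\varnothing(A)=\E\norm{X_A}.
\]
We compare the moments with both their weighted sum and their weighted
maximum. Set
\[
 R_p(A)=\sum_{J\subseteq[d]}\sum_{\pi\in\cP(J)}p^{|\pi|/2}a_\pi(A),\qquad
 M_p(A)=\max_{J\subseteq[d]}\max_{\pi\in\cP(J)}p^{|\pi|/2}a_\pi(A),\qquad
 \beta_d=\frac d{\log(d+1)}.
\]
When $F=\R$ we regard $A$ as a tensor in $H_{[d]}$. Cauchy--Schwarz then
gives $a_\pi\le a_{\pi\cup\{J^c\}}$ for $J\ne[d]$, so the maximum in
$M_p(A)$ is attained on $\cP([d])$.

\begin{theorem}[Dependence on the order]\label{thm:main}
For every real Banach space $F$, every $d\ge1$ and $1\le p<\infty$,
\begin{align}
 (9\beta_d)^{-d}R_p(A)&\le\norm{X_A}_p\le 2^dR_p(A),\label{eq:sum}\\
 e^{-d/2}M_p(A)&\le\norm{X_A}_p\le 55^d\beta_d^{d/2}M_p(A).\label{eq:max}
\end{align}
For $F=\R$ the upper estimate needs no constant:
\begin{equation}\label{eq:one}
 \norm{X_A}_p\le\sum_{\pi\in\cP([d])}p^{|\pi|/2}a_\pi(A).
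\end{equation}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
For every $d\ge1$ there are an even integer $p$ and scalar tensors $T,T'$
of order $d$ such that
\begin{equation}\label{eq:same-norms}
 1\le p^{|\pi|/2}a_\pi(T)\le2,\qquad 1\le p^{|\pi|/2}a_\pi(T')\le2
 \qquad(\pi\in\cP([d])),
\end{equation}
while
\[
 \norm{X_T}_p\ge e^{-4d}\beta_d^{d/2},\qquad
 \norm{X_{T'}}_p\le4\cdot2^{d/2}.
\]
\end{theorem}

The tensor $T$ shows that the upper constant in \eqref{eq:max} is optimal
up to an exponential factor. The tensor $T'$ does the same for the lower
constant in \eqref{eq:sum}, because $\#\cP([d])\ge e^{-2d}\beta_d^d$ by
\eqref{eq:bell} below. The constant $e^{-d/2}$ in \eqref{eq:max} is
exact, as a product of $d$ scalar Gaussians shows when $p\to\infty$.
In particular, the least $C_d$ for which
\begin{equation}\label{eq:ALM}
 C_d^{-1}R_p(A)\le\norm{X_A}_p\le C_dR_p(A)
\end{equation}
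holds for all $F$, $A$ and $p$ satisfies $C_d^{1/d}\asymp\beta_d$.
Moreover, the pair $T,T'$ shows that the partition norms themselves leave
an uncertainty of $\beta_d^{d/2}$ in the moment, up to exponential
factors. This is the gap between the two sides of \eqref{eq:max}.

Lata\l a \cite{Latala} proved \eqref{eq:ALM} for scalar coefficients, and
other proofs are due to Lehec \cite{Lehec} and Aden-Ali \cite{AdenAli}.
For Banach spaces, Adamczak, Lata\l a and Meller \cite{ALM} proved the
lower half and conjectured the upper half. The conjecture was settled for
$d=2$ by Bednorz, Martynek and Meller \cite{BMM}, and for every order by
Zhao \cite[Theorem~1.1]{Zhao}. Meller \cite{Meller} extended the scalar
formula to variables with regular moment growth. All these theorems are
stated with unspecified $C_d$. Wang \cite[Section~6]{Wang} keeps explicit
constants in a version of Aden-Ali's method, for an application in which
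the degree grows.

The closest work is Zhao's fixed-split comparison \cite{ZhaoSplits}. It
reduces Banach-valued moments to scalar ones, also for non-Gaussian
coordinates, at an explicit cost which is $12^{d/2}$ in the Gaussian
case. It then quotes the scalar theorems with their unspecified
constants. We use that reduction and reprove the case we need in
Lemma~\ref{lem:split}. The new steps are the two scalar upper bounds of
Section~\ref{sec:scalar} and the examples of Section~\ref{sec:extremal}.
The proofs do not rely on any earlier partition estimate.

The logarithm in $\beta_d$ matters for polynomials. It makes the
constants of the successive Hermite components summable, and this gives
the degree-free bounds of Corollary~\ref{cor:polynomial}. We do not know
whether $2^d$ in \eqref{eq:sum} can be replaced by an absolute constant.
Section~\ref{subsec:questions} shows that it cannot be replaced by one,
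and records a second open question.

\section{Scalar chaoses}
\label{sec:scalar}

Both upper bounds come from integrating one factor of an even moment by
parts in all its slots at once. The chain rule then produces the
partitions together with their test tensors. Throughout this section
$F=\R$, $X=X_A\ne0$ and $a_\pi=a_\pi(A)$.

\subsection{Gradients and the lower estimate}

For a standard scalar Gaussian $Z$ put $m_s=\E|Z|^s$ and
$\gamma_s=m_s^{1/s}$. We use the standard facts
\begin{equation}\label{eq:gaussian}
 m_s=(s-1)m_{s-2}\quad\text{and}\quad\gamma_s^2\le s-1\quad(s\ge2),
 \qquad \gamma_s^2\ge s/e\quad(s\ge1).
\end{equation}
For nonempty $B\subseteq[d]$ define the random tensor $D_B\in H_B$ by
$\ip{D_B}{u}=A(u\otimes g_{B^c})$. It is the mixed gradient of $X$ in the
slots of $B$, and it depends only on the other slots. Given
$(g_j)_{j\ne i}$, the variable $X$ is centered Gaussian with variance
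$|D_{\{i\}}|^2$. Hence, for $i\in B$,
\begin{equation}\label{eq:conditional}
 \norm X_p=\gamma_p\norm{D_{\{i\}}}_p,\qquad
 |D_B|^2=\E\bigl[\,|D_{\{i\}}|^2\bigm|g_j,\ j\notin B\,\bigr].
\end{equation}
The next lemma is the known lower estimate of \cite{Latala} with its
constant recorded.

\begin{lemma}\label{lem:lower}
For $p\ge1$ and $\pi\in\cP([d])$, one has
$\norm X_p\ge e^{-d/2}p^{|\pi|/2}a_\pi$.
\end{lemma}

\begin{proof}
If $\sum_j\lambda_j^2=1$, then
$(\sum_j\lambda_j^2t_j^2)^{1/2}\ge\sum_j\lambda_j^2|t_j|$. By the singular
value decomposition, $\E|Sg|\ge\gamma_1\norm S_{\mathrm{HS}}$ for every
linear map $S$ between finite-dimensional Hilbert spaces. Let
$i\in B\in\pi$, and apply this successively in the slots of
$B\setminus\{i\}$. We obtain
$\E[\,|D_{\{i\}}|\mid g_j,\ j\notin B\,]\ge\gamma_1^{|B|-1}|D_B|$.
Thus, for $|x_B|\le1$,
\[
 \norm X_p=\gamma_p\norm{D_{\{i\}}}_p
 \ge\gamma_p\gamma_1^{|B|-1}\norm{A(x_B\otimes g_{B^c})}_p .
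\]
The last variable is a chaos in the remaining slots. Repeating the step
for each block gives
$\norm X_p\ge\gamma_p^{|\pi|}\gamma_1^{d-|\pi|}a_\pi$, and
\eqref{eq:gaussian} concludes.
\end{proof}

\subsection{The partition sum with constant one}

Let $y_1,\ldots,y_m$ be independent centered Gaussian vectors with
covariances $t_1\Id,\ldots,t_m\Id$. Let $u$ be a polynomial in these
vectors and in further Gaussian variables independent of them. For
$I\subseteq[m]$, let $\nabla_Iu$ be the tensor of mixed derivatives, taken
once in each $y_j$ with $j\in I$. Gaussian integration by parts in each
$y_j$, followed by Fa\`a di Bruno's formula, gives for integers $n\ge1$
\begin{equation}\label{eq:parts}
 \E\bigl[u^n\,y_1\otimes\cdots\otimes y_m\bigr]
 =t_1\cdots t_m\sum_{\substack{\tau\in\cP([m])\\|\tau|\le n}}
 (n)_{|\tau|}\,\E\Bigl[u^{n-|\tau|}\bigotimes_{I\in\tau}\nabla_Iu\Bigr],
\end{equation}
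where $(n)_k=n(n-1)\cdots(n-k+1)$. Computing moments by integration by
parts is a standard device, see for instance \cite{NourdinPeccati}.

\begin{proposition}[Order-free scalar bound]\label{prop:one}
Inequality \eqref{eq:one} holds for every $p\ge1$.
\end{proposition}

\begin{proof}
For $p\le2$ we have $\norm X_p\le\norm X_2=a_{\{[d]\}}$. Suppose $p>2$,
and let $q$ be the even integer with $p\le q<p+2$. Put $n=q-1$ and
$s=\norm X_q/\gamma_q$. By \eqref{eq:conditional} and conditional Jensen,
$\norm{D_{\{i\}}}_q=s$ for every $i$, and $\norm{D_B}_q\le s$ for every
nonempty $B$. Take $u=X$ and $y_i=g_i$ in \eqref{eq:parts}, and apply $A$
to both sides. This gives
\begin{equation}\label{eq:moment-identity}
 m_qs^q=\E X^q=\sum_{\substack{\pi\in\cP([d])\\|\pi|\le n}}
 (n)_{|\pi|}\,\E\Bigl[X^{n-|\pi|}A\Bigl(\bigotimes_{B\in\pi}D_B\Bigr)\Bigr].
\end{equation}

Fix $\pi$ with $k\le n$ blocks. The definition of $a_\pi$ and the
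arithmetic--geometric mean inequality give
\[
 \Bigl|A\Bigl(\bigotimes_{B\in\pi}D_B\Bigr)\Bigr|
 \le a_\pi\prod_{B\in\pi}|D_B|\le\frac{a_\pi}k\sum_{B\in\pi}|D_B|^k .
\]
For $i\in B$ the tensor $D_B$ does not depend on $g_i$. Integrating first
in $g_i$ and then using H\"older's inequality,
\[
 \E\bigl[|X|^{n-k}|D_B|^k\bigr]
 =m_{n-k}\,\E\bigl[|D_{\{i\}}|^{n-k}|D_B|^k\bigr]\le m_{n-k}s^n .
\]
Insert these bounds into \eqref{eq:moment-identity} and divide by
$m_qs^n$. We find
\[
 s\le\sum_{|\pi|\le n}c_{|\pi|}a_\pi,\qquad c_k=\frac{(n)_k\,m_{n-k}}{m_q}.
\]

The recursion in \eqref{eq:gaussian} gives $c_1=1$, $c_2=nm_n/m_q$, and
$c_{k+2}=(n-k)c_k$ for $1\le k\le n-2$. Since
$m_n^2\le m_{n-1}m_{n+1}=m_q^2/n$, we have $c_2\le\sqrt n\le\sqrt{p+1}$.
Also $n-k\le q-2<p$ and $\gamma_p\le\sqrt{p-1}$. Hence
$\gamma_pc_k\le p^{k/2}$ for $k=1,2$, and then for all $k\le n$.
Finally, $\norm X_p=\gamma_p\norm{D_{\{1\}}}_p\le\gamma_ps$ by
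\eqref{eq:conditional}.
\end{proof}

\subsection{A weighted square sum}

Bounding each term of \eqref{eq:one} by $M_p(A)$ costs the number of
partitions, which is about $\beta_d^d$. To reach its square root we need
a joint $\ell^2$ bound on the test tensors. We obtain one by giving every
subset of $[d]$ a Gaussian vector of its own. The tests for all blocks
then become components of a single gradient. Auxiliary Gaussians on the
blocks of a partition also appear in \cite{ALM,AdenAli}. Here all
partitions are combined in one polynomial, and the variances depend on
the block size.

\begin{proposition}[Square-sum bound]\label{prop:square}
For $p\ge1$ and $\lambda\ge e^2$,
\begin{equation}\label{eq:square}
 \norm X_p^2\le\Bigl(\frac{2e}{\log\lambda}\Bigr)^d
 \sum_{\pi\in\cP([d])}(\lambda p)^{|\pi|}a_\pi^2\prod_{B\in\pi}|B|!\,.
\end{equation}
In particular, $\norm X_p\le16^d\beta_d^{d/2}M_p(A)$.
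\end{proposition}

\begin{proof}
Choose an even integer $q$ with $p\le q\le2p$, and put
$L=\frac12\log\lambda\ge1$. Set $t_1=L$ and $t_r=(r-1)!$ for $r\ge2$. For
nonempty $B\subseteq[d]$ let $G_B$ be independent centered Gaussian
vectors in $H_B$ with covariance $t_{|B|}\Id$. Define
\[
 Y=\sum_{\pi\in\cP([d])}A(G_\pi),\qquad G_\pi=\bigotimes_{B\in\pi}G_B .
\]
Conditioning on the vectors $G_{\{i\}}$ removes every term except the
one for the partition into singletons. Therefore
\begin{equation}\label{eq:domination}
 L^{d/2}\norm X_p\le\norm Y_q .
\end{equation}
For nonempty $C\subseteq[d]$ define $Y_C\in H_C$ by
\[
 \ip{Y_C}{u}=\sum_{\tau\in\cP(C^c)}A(u\otimes G_\tau).
\]
This is the gradient of $Y$ in $G_C$. It is also the mixed gradient of
$Y$ in $G_{B_1},\ldots,G_{B_j}$ whenever $B_1,\ldots,B_j$ form a
partition of $C$. Indeed, that derivative selects exactly the terms of
$Y$ having all of $B_1,\ldots,B_j$ as blocks.

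We first bound the gradient. A slot $i$ lies in exactly one block of each
partition, so $Y=\sum_{C\ni i}\ip{Y_C}{G_C}$. The coefficients $Y_C$ in
this sum involve only the vectors $G_B$ with $i\notin B$. Given those
vectors, $Y$ is centered Gaussian with variance
$\sigma_i^2=\sum_{C\ni i}t_{|C|}|Y_C|^2$. Thus
$\norm{\sigma_i}_q=\norm Y_q/\gamma_q$. Since $r!\le rt_r$ for all
$r\ge1$,
\[
 \Gamma^2:=\sum_{C\ne\varnothing}|C|!\,|Y_C|^2\le\sum_{i=1}^d\sigma_i^2 .
\]
The triangle inequality in $L^{q/2}$ and \eqref{eq:gaussian} give
\begin{equation}\label{eq:gradient}
 \norm\Gamma_q\le\sqrt{ed/q}\,\norm Y_q .
\end{equation}

Next write $\E Y^q=\sum_\pi\E[Y^{q-1}A(G_\pi)]$. Apply \eqref{eq:parts}
to each term, with $u=Y$ and the vectors $G_B$, $B\in\pi$. Partitions of
the set of blocks of $\pi$ correspond to partitions $\rho$ of $[d]$ which
$\pi$ refines. Summing over $\pi$ for fixed $\rho$, we get
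\begin{equation}\label{eq:extended-identity}
 \E Y^q=\sum_{\substack{\rho\in\cP([d])\\|\rho|\le q-1}}(q-1)_{|\rho|}\,
 \E\Bigl[Y^{q-1-|\rho|}A\Bigl(\bigotimes_{C\in\rho}v_{|C|}Y_C\Bigr)\Bigr],
 \qquad v_r=\sum_{\tau\in\cP([r])}\prod_{B\in\tau}t_{|B|}.
\end{equation}
By the exponential formula,
\[
 1+\sum_{r\ge1}v_r\frac{z^r}{r!}
 =\exp\Bigl(\sum_{r\ge1}t_r\frac{z^r}{r!}\Bigr)=\frac{e^{(L-1)z}}{1-z},
 \qquad\text{so}\qquad v_r\le e^{L-1}r!\,.
\]

Put $Q_k^2=\sum_{|\rho|=k}a_\rho^2\prod_{C\in\rho}|C|!$. The expansion of
$\Gamma^{2k}$ contains each product $\prod_{C\in\rho}|C|!\,|Y_C|^2$ with
$|\rho|=k$ exactly $k!$ times. Cauchy--Schwarz over $\rho$ therefore
gives the pointwise bound
\[
 \sum_{|\rho|=k}\Bigl|A\Bigl(\bigotimes_{C\in\rho}v_{|C|}Y_C\Bigr)\Bigr|
 \le e^{(L-1)k}\sum_{|\rho|=k}a_\rho\prod_{C\in\rho}|C|!\,|Y_C|
 \le e^{(L-1)k}\,Q_k\,\frac{\Gamma^k}{\sqrt{k!}} .
\]
Insert this into \eqref{eq:extended-identity}, use $(q-1)_k\le q^k$,
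H\"older's inequality and \eqref{eq:gradient}, and divide by
$\norm Y_q^{q-1}$. Since $qe^{2L-1}\le\lambda p$, the result is
\[
 \norm Y_q\le\sum_{k=1}^d(qe^{2L-1})^{k/2}Q_k\Bigl(\frac{d^k}{k!}\Bigr)^{1/2}
 \le e^{d/2}\Bigl(\sum_{k=1}^d(\lambda p)^kQ_k^2\Bigr)^{1/2}.
\]
Together with \eqref{eq:domination}, this is \eqref{eq:square}.

For the last assertion take $\lambda=e^2d$. The sum
$\sum_\pi\lambda^{|\pi|}\prod_{B\in\pi}|B|!$ is $d!$ times the
coefficient of $z^d$ in $\exp(\lambda z/(1-z))$. All coefficients of this
series are nonnegative, so evaluation at $z=1/4$ bounds the sum by
$d!\,4^de^{\lambda/3}\le(47d)^d$. Now use
$p^{|\pi|}a_\pi^2\le M_p(A)^2$, $\log\lambda\ge\log(d+1)$ and
$2e\cdot47<16^2$.
\end{proof}

\section{Banach-valued chaoses and polynomials}
\label{sec:banach}

A Banach-valued moment is controlled by scalar chaoses on subsets of the
slots, with the remaining slots averaged inside the norm. The cost is
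exponential in $d$, so the scalar growth rates carry over. Polynomials
are then treated one Hermite component at a time.

\subsection{Reduction to scalar tests}

For $J\subseteq[d]$ consider the seminorm
$N_J(u)=\E\norm{A(u\otimes g_{J^c})}$ on $H_J$. Put
\[
 K_J=\{z\in H_J:|\ip zu|\le N_J(u)\text{ for all }u\in H_J\},\qquad
 w_J=\sup_{z\in K_J}\norm{\ip z{g_J}}_p .
\]
Then $w_\varnothing=\E\norm{X_A}$. By the Hahn--Banach theorem,
\begin{equation}\label{eq:duality}
 a_\pi(A)=\sup_{z\in K_J}a_\pi(z)\qquad(\pi\in\cP(J)).
\end{equation}
The following lemma is the Gaussian case of Zhao's comparison
\cite[Corollary~2.2 and Theorem~3.4]{ZhaoSplits}, with slightly different
weights. The proof is a direct form of the Gaussian construction given
there.

\begin{lemma}[Fixed splits]\label{lem:split}
For $1\le p<\infty$,
\[
 \max_{J\subseteq[d]}w_J\le\norm{X_A}_p
 \le2^{d/2}\sum_{J\subseteq[d]}2^{|J^c|/2}w_J .
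\]
\end{lemma}

\begin{proof}
For $z\in K_J$ we have
$|\ip z{g_J}|\le\E[\,\norm{X_A}\mid g_i,\ i\in J\,]$, which gives the
lower bound. For the upper bound assume $X_A\ne0$. Take independent pairs
$(\xi_i,\eta_i)$ of jointly Gaussian standard vectors in $H_i$ with
cross-covariance $2^{-1/2}\Id$. Put
$f=(\norm{A(\xi_{[d]})}/\norm{X_A}_p)^{p-1}$, with $f=1$ if $p=1$. This
function of $\xi$ has norm one in the dual exponent. Let
$\varphi=\varphi(\eta)\in H_{[d]}$ be the subgradient of least Hilbert
norm of the seminorm $u\mapsto\norm{A(u)}$ at $\eta_{[d]}$. It is
measurable, and
\[
 \ip\varphi{\eta_{[d]}}=\norm{A(\eta_{[d]})},\qquad
 |\ip\varphi u|\le\norm{A(u)}\quad(u\in H_{[d]}).
\]
Since $\E[A(\eta_{[d]})\mid\xi]=2^{-d/2}A(\xi_{[d]})$, conditional Jensen
gives
\begin{equation}\label{eq:two-copies}
 \norm{X_A}_p=\E\bigl[f\norm{A(\xi_{[d]})}\bigr]
 \le2^{d/2}\,\E\bigl[f\ip\varphi{\eta_{[d]}}\bigr].
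\end{equation}

The vectors $U_i=\sqrt2\,\eta_i-\xi_i$ and $V_i=\sqrt2\,\xi_i-\eta_i$ are
standard Gaussian. The first is independent of $\xi_i$, and the second is
independent of $\eta_i$. As $\eta_i=\sqrt2\,U_i+V_i$,
\[
 \eta_{[d]}=\sum_{J\subseteq[d]}2^{|J^c|/2}\,V_J\otimes U_{J^c}.
\]
Fix $J$, and let $\cG$ be the $\sigma$-field generated by
$(\eta_i)_{i\in J}$ and $(\xi_i)_{i\notin J}$. Then $\cG$,
$(V_i)_{i\in J}$ and $(U_i)_{i\notin J}$ are independent. The first two
determine $\xi$, hence $f$. The first and third determine $\eta$, hence
$\varphi$. The formula
$\ip zu=\E[\ip\varphi{u\otimes U_{J^c}}\mid\cG]$ defines a
$\cG$-measurable element $z$ of $K_J$. Integrating first in
$(U_i)_{i\notin J}$ and then applying H\"older's inequality,
\[
 \E\bigl[f\ip\varphi{V_J\otimes U_{J^c}}\bigr]=\E\bigl[f\ip z{V_J}\bigr]
 \le\norm{\ip z{V_J}}_p\le w_J,
\]
because $z$ is independent of $V_J$. Sum over $J$ in
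\eqref{eq:two-copies}.
\end{proof}

We also need two-sided bounds for the Bell numbers $b_d=\#\cP([d])$:
\begin{equation}\label{eq:bell}
 e^{-2d}\beta_d^d\le b_d\le(e\beta_d)^d .
\end{equation}
For the upper bound evaluate $\sum_rb_rz^r/r!=\exp(e^z-1)$ at
$z=\log(d+1)$. The lower bound is clear for $d=1$. For $d\ge2$ take
$k=\lceil\beta_d\rceil\le d$. Placing $1,\ldots,k$ in distinct blocks and
distributing the other points among them gives $b_d\ge k^{d-k}$. It
remains to note that $k\log k\le(\beta_d+1)\log d\le2d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:one} is Proposition~\ref{prop:one}. Apply
Lemma~\ref{lem:lower} and Propositions~\ref{prop:one}
and~\ref{prop:square} to the scalar tensors $z\in K_J$, and take the
supremum using \eqref{eq:duality}. Since $\beta_d$ is increasing and
exceeds one, we obtain
\[
 e^{-d/2}\max_{\pi\in\cP(J)}p^{|\pi|/2}a_\pi(A)\le w_J
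 \le\min\Bigl\{\sum_{\pi\in\cP(J)}p^{|\pi|/2}a_\pi(A),\
 16^d\beta_d^{d/2}M_p(A)\Bigr\}.
\]
These bounds are trivial for $J=\varnothing$. The lower half of
Lemma~\ref{lem:split} now gives the lower bound in \eqref{eq:max}. The
weights in its upper half are at most $2^d$, and their sum is
$(2+\sqrt2)^d$. As $16(2+\sqrt2)<55$, the upper bounds in \eqref{eq:sum}
and \eqref{eq:max} follow. Finally, $R_p(A)$ has at most $2^db_d$ terms.
By \eqref{eq:bell} and the lower bound in \eqref{eq:max},
\[
 R_p(A)\le(2e^{3/2}\beta_d)^d\norm{X_A}_p\le(9\beta_d)^d\norm{X_A}_p .
 \qedhere
\]
\end{proof}

\subsection{Polynomials of arbitrary degree}

Adamczak and Wolff \cite{AdamczakWolff} bounded the tails of a scalar
Gaussian polynomial by the partition norms of its expected derivatives.
The Banach-valued version is in \cite[Section~1]{Zhao}. In both results
the constants depend on the degree. For the upper bounds this dependence
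can be removed.

\begin{corollary}[Degree-free moments and tails]\label{cor:polynomial}
Let $f:\R^n\to F$ be a polynomial of any degree, let $G$ be standard
Gaussian in $\R^n$, and put $A_d=\E\nabla^df(G)$. For $1\le p<\infty$,
\begin{align}
 \norm{f(G)-\E f(G)}_p&\le\sum_{d\ge1}\frac{(2\sqrt e)^d}{\sqrt{d!}}\,R_p(A_d),
 \label{eq:poly-sum}\\
 \norm{f(G)-\E f(G)}_p
 &\le\sum_{d\ge1}\Bigl(\frac{150}{\sqrt{\log(d+1)}}\Bigr)^dM_p(A_d)
 \le C\max_{d\ge1}M_p(A_d).\label{eq:poly-max}
\end{align}
If $F=\R$, then for $t>0$,
\begin{equation}\label{eq:poly-tail}
 \Prob\bigl(|f(G)-\E f(G)|\ge t\bigr)\le
 e\cdot\exp\Bigl(-c\min_{d\ge1}\min_{\pi\in\cP([d])}
 \Bigl(\frac t{a_\pi(A_d)}\Bigr)^{2/|\pi|}\Bigr).
\end{equation}
The constants $C,c>0$ are absolute.
\end{corollary}

\begin{proof}
The Hermite expansion of $f$ reads
$f(G)-\E f(G)=\sum_{d\ge1}A_d(W_d)/d!$, where $W_d$ is the $d$th Wick
tensor power of $G$ \cite{Janson}. We use the classical decoupling step,
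as in \cite{Kwapien}. For fixed $d$ realize $G$ as
$d^{-1/2}(g_1+\cdots+g_d)$. For $x_1,\ldots,x_d\in\R^n$ and
$y=d^{-1/2}\sum_ix_i$,
\[
 \E\Bigl[\prod_{i=1}^de^{\ip{x_i}{g_i}-|x_i|^2/2}\Bigm|G\Bigr]
 =e^{\ip yG-|y|^2/2}.
\]
Comparing the terms linear in every $x_i$ gives
$\E[g_{[d]}\mid G]=d^{-d/2}W_d$. By Jensen's inequality,
\[
 \norm{f(G)-\E f(G)}_p\le\sum_{d\ge1}\frac{d^{d/2}}{d!}\norm{X_{A_d}}_p .
\]
Now use \eqref{eq:sum} and \eqref{eq:max}, together with $d^d\le e^dd!$
and $55e<150$. This gives \eqref{eq:poly-sum} and the first inequality in
\eqref{eq:poly-max}. The series
$C=\sum_d(150/\sqrt{\log(d+1)})^d$ converges, which gives the second.

For \eqref{eq:poly-tail} assume that $f$ is not constant. Let $\theta$ be
the double minimum, and put $c=(eC)^{-2}$ and $p=c\theta$. If $p<1$ there
is nothing to prove. Otherwise
$p^{|\pi|/2}a_\pi(A_d)\le t(eC)^{-|\pi|}\le t/(eC)$ for all $d$ and all
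$\pi\in\cP([d])$. Thus $\norm{f(G)-\E f(G)}_p\le t/e$ by
\eqref{eq:poly-max}, and Markov's inequality applies.
\end{proof}

The value of $C$ obtained in this way is very large, and the weighted
sums are the more useful bounds at moderate degree. An upper constant of
the form $(Kd)^{d/2}$ in \eqref{eq:max}, with $K$ large, would not have
made the series converge.

\section{Extremal tensors}
\label{sec:extremal}

A normalized diagonal tensor on a block of slots produces an almost
Gaussian variable, and its norm is small across every cut of the block.
Products of such tensors realize all partitions at once. The moment is
large when different partitions share their blocks, and small when they
use disjoint copies.

\subsection{Shared and disjoint blocks}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix an even integer $p\ge4db_d^2$, and let $n$ be a large integer. We use
two kinds of labels $\ell$, each with an associated block $B(\ell)$. The
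first kind are the nonempty sets $B\subseteq[d]$. The second kind are the
pairs $(B,\rho)$ with $B\in\rho\in\cP([d])$. Let $H_i$ have an orthonormal
basis $(e^i_{\ell,j})$, indexed by $1\le j\le n$ and the labels with
$i\in B(\ell)$. Define unit tensors
\[
 u_\ell=\frac1{\sqrt n}\sum_{j=1}^n\bigotimes_{i\in B(\ell)}e^i_{\ell,j},
 \qquad u_\rho=\bigotimes_{B\in\rho}u_B,
 \qquad u'_\rho=\bigotimes_{B\in\rho}u_{(B,\rho)},
\]
and put
\[
 T=\sum_{\rho\in\cP([d])}p^{-|\rho|/2}u_\rho,\qquad
 T'=\sum_{\rho\in\cP([d])}p^{-|\rho|/2}u'_\rho .
\]

We check \eqref{eq:same-norms} for $T$; the same argument applies to
$T'$. Two distinct partitions use different labels in some slot, so the
$u_\rho$ are orthonormal. Testing against $u_\pi$ gives
$a_\pi(T)\ge p^{-|\pi|/2}$. For the reverse bound, always
$a_\pi(u_\rho)\le1$. If $\rho\ne\pi$ refines $\pi$, then
$|\rho|\ge|\pi|+1$. If $\rho$ does not refine $\pi$, some $B\in\rho$ meets
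both a block $C\in\pi$ and its complement. View $u_\rho$ as an operator
across the cut $(C,C^c)$. It is a tensor product of contractions, and the
factor $u_B$ has operator norm $n^{-1/2}$. Hence
$a_\pi(u_\rho)\le n^{-1/2}$ in this case. By the triangle inequality,
\[
 p^{|\pi|/2}a_\pi(T)\le1+b_dp^{-1/2}+b_dp^{d/2}n^{-1/2},
\]
which is at most $2$ for large $n$.

The variables $\ip{u_\ell}{g_{B(\ell)}}$ are independent over $\ell$. Each
is a normalized sum of $n$ independent copies of a product of standard
Gaussians. As $n\to\infty$ they converge, with all moments, to
independent standard Gaussians $Z_\ell$. Since $p$ is even,
$\norm{X_T}_p\to\norm S_p$ and $\norm{X_{T'}}_p\to\norm{S'}_p$, where
\[
 S=\sum_{\rho}\prod_{B\in\rho}\frac{Z_B}{\sqrt p},\qquad
 S'=\sum_{\rho}\prod_{B\in\rho}\frac{Z_{(B,\rho)}}{\sqrt p}.
\]

To bound $S$ from below, we shift all the variables $Z_B$ at once. Put
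$x_B=\beta_d^{-|B|/2}$, so that
\[
 |x|^2=\sum_{B\ne\varnothing}x_B^2=(1+\beta_d^{-1})^d-1\le e^{d/\beta_d}-1=d .
\]
Under the density $h=\exp(\sqrt p\sum_Bx_BZ_B-p|x|^2/2)$ the $Z_B$ remain
independent and have means $\sqrt p\,x_B$. Therefore
\[
 \E[hS]=\sum_\rho\prod_{B\in\rho}x_B=b_d\beta_d^{-d/2},\qquad
 \norm h_{p/(p-1)}=\exp\Bigl(\frac{p|x|^2}{2(p-1)}\Bigr)\le e^d .
\]
H\"older's inequality and \eqref{eq:bell} give
$\norm S_p\ge e^{-3d}\beta_d^{d/2}$.

For $S'$, let $\chi_\rho^2=\sum_{B\in\rho}Z_{(B,\rho)}^2$ and
$\chi^2=\sum_\rho\chi_\rho^2$. The latter is a sum of
$\nu\le db_d\le p$ independent squared Gaussians. If $|\rho|=k$, the
corresponding term of $S'$ has absolute value at most
$(pk)^{-k/2}\chi_\rho^k$. Moreover $\sum_{|\rho|=k}\chi_\rho^k\le\chi^k$.
For $k\ge2$ this compares the $\ell^k$ and $\ell^2$ norms, and for $k=1$
the sum has only one term. Since
\[
 \E\chi^{pk}=\nu(\nu+2)\cdots(\nu+pk-2)\le(2pk)^{pk/2},
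\]
we conclude that $\norm{S'}_p\le\sum_{k=1}^d2^{k/2}<4\cdot2^{d/2}$. Both
moment bounds of the theorem therefore hold for large $n$.
\end{proof}

\subsection{Limits of the upper estimates}
\label{subsec:questions}

The scalar inequality \eqref{eq:one} does not extend with constant one to
all Banach spaces, even with the additional terms of $R_p(A)$.

\begin{proposition}[Failure of constant one in $\ell_\infty$]
\label{prop:failure}
For every $d\ge5$ there are an integer $N$ and a map $A$ of order $d$
with values in $\ell_\infty^N$ such that $\norm{X_A}_2>R_2(A)$.
\end{proposition}

\begin{proof}
Take $H_i=\R^N$ and $X_A=(\prod_{i\le d}g_{i,j})_{j\le N}$. Write
$W=\norm{X_A}$ and $L=\log N$, with $N$ large. For $J\ne\varnothing$ and a
unit tensor $x\in H_J$, bounding the maximum by the Euclidean norm gives
$\E\norm{A(x\otimes g_{J^c})}\le(\sum_jx_{j\cdots j}^2)^{1/2}\le1$.
Thus $R_2(A)\le\E W+O_d(1)$.

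Let $y$ be standard Gaussian in $\R^d$ and $\omega=|y_1\cdots y_d|$, so
that $W$ is the maximum of $N$ independent copies of $\omega$. Choose $u$
with $\Prob(\omega>u)=1/N$. Gaussian tail bounds give
$u\gtrsim_dL^{d/2}$ and $\norm W_2\lesssim_dL^{d/2}$. They also give
$K=K(d)$ with $\Prob(|y|^2>KL)\le1/(2N)$. The set
$\{\omega>u,\ |y|^2\le KL\}$ therefore has probability at least $1/(2N)$.
Dilating it by $1+1/L$ increases volume and multiplies the Gaussian
density by at least $e^{-3K/2}$. Hence
$\Prob(\omega>(1+1/L)u)\gtrsim_d1/N$.

It follows that both events $\{W\le u\}$ and $\{W>(1+1/L)u\}$ have
probability bounded below in terms of $d$ alone. So
$\Var W\gtrsim_dL^{d-2}$, and
\[
 \norm W_2-\E W\ge\frac{\Var W}{2\norm W_2}\gtrsim_dL^{d/2-2}.
\]
For $d\ge5$ the right side tends to infinity with $N$.
\end{proof}

Two questions remain open. The first is whether the best upper constant
in \eqref{eq:sum}, which for $d\ge5$ lies in $(1,2^d]$, is bounded in
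$d$. The second is whether
\[
 \norm{X_A}_p\le C^d\Bigl(\sum_{J\subseteq[d]}\sum_{\pi\in\cP(J)}
 p^{|\pi|}a_\pi(A)^2\Bigr)^{1/2}
\]
holds with an absolute constant $C$. This would contain the upper bounds
in \eqref{eq:sum} and \eqref{eq:max}, up to exponential factors. By
Lemma~\ref{lem:split} it suffices to consider scalar coefficients, and
for these Proposition~\ref{prop:square} proves it only with the factorial
weights. The tensor $T$ shows that the $\ell^2$ sum could not be replaced
by an $\ell^s$ sum with $s>2$.

\section*{Use of generative AI}

This paper, including its proofs, was written by an AI system.

\end{document}
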